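\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\title[Theta constants of pentagonal curves]{A short proof of Koike's theorem
on the theta constants of pentagonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{tm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\x}{X(2,5)}
\newcommand{\z}{\zeta}
\newcommand{\e}{\mathbf{e}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{abstract}
K. Koike (2000) inverted the period map of the genus 6 curves
$y^5=\prod_{i=1}^5(x-\lambda_i)$ by the fifth powers of twelve theta constants
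on a two-dimensional ball. We give a short proof of his theorem which can be
checked by hand. The formula, with all its constants, comes from one theta
quotient evaluated at two branch points. It extends to the whole ball by an
identity in $\Z[e^{2\pi i/5}]$. The proof also corrects five of the twelve
constants printed in Koike's preprint.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
Consider the smooth plane quintics
\[
 C_\lambda:\ y^5=(x-\lambda_1)(x-\lambda_2)\cdots(x-\lambda_5),
\]
and put $\z=\exp(2\pi\sqrt{-1}/5)$. Up to projective transformations, the
parameter $\lambda$ ranges over a dense open subset of the quintic Del Pezzo
surface $\x$. The following facts are known about this family.
\begin{enumerate}
\item The periods of $dx/y^2$ identify $\x$ with a compact ball quotient
$\B/\Gamma(1-\z)$ (T. Terada \cite{Te}, P. Deligne and G. D. Mostow \cite{DM},
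T. Yamazaki and M. Yoshida \cite{YY}).
\item Twelve products of differences of the $\lambda_i$, one for each pentagon
with vertices $1,\dots,5$, embed $\x$ in $\PP^{11}$ (see M. Yoshida \cite{Y}).
\item Up to explicit roots of unity and a common factor, these products are the
fifth powers of twelve theta constants on $\B$ (K. Koike
\cite[Theorem 6.1]{K}).
\end{enumerate}
Our aim is a simpler proof of (3). Koike finds the divisor of each theta
constant on the ball quotient, and then compares constants along the degenerate
loci. This takes the explicit period matrix, the $12\times12$ matrices of
generators of the modular group, the transformation formula for theta
constants, and a numerical evaluation of a theta series. We replace all of this
by two observations.

First, a suitable quotient of two theta functions with opposite characteristics
has, on $C_\lambda$, a fifth power of degree one in $x$. At one branch point the
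numerator and the denominator both have a simple zero, so the value there is
given by parity. The value at a second branch point is then the desired formula.
Second, the identity $|1-\z|^2=1+(\z+\z^{-1})^2$ shows that the theta constants
have no common zero on $\B$. So it suffices to work near one smooth curve, and
neither monodromy nor degenerate curves have to be studied. We quote only (1),
which is needed to state the theorem, and textbook facts on curves, theta
functions and complex tori. No result of \cite{K} is used in the proof.

Several ingredients come from earlier work. The divisors of Lemma
\ref{nonzero} occur in the Thomae formula for $\Z_N$ curves of M. Bershadsky and
A. Radul \cite{BR} and A. Nakayashiki \cite{N}. Evaluation of theta quotients at
branch points is the classical method. It is used by H. Shiga \cite{Sh} and
K. Matsumoto \cite{Ma} for triple covers, in \cite[\S5.3]{K}, and in the
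elementary proofs of Thomae formulas \cite{EF,FZ}; see also A. Somoza \cite{So}
for the inverse Jacobian problem for our curves. We recall the device of taking
a limit at a common zero from the work on triple covers, and do not claim it.
The general Thomae formulas concern tenth or higher powers of the theta constants
of a smooth curve, so they do not by themselves give the constants in (3) or the
statement on all of $\B$. The idea of finding the Riemann constant from its
invariance is taken from \cite{K}. Proposition \ref{free} adapts the classical
proof that $|2\Theta|$ has no base points, in the form for two ample bundles
found in \cite{BS}.

We prove the whole of (3), but our list of constants differs in five entries from
the one printed in the arXiv version of \cite{K}. Remark \ref{correction} shows
that the printed list cannot hold.

The plan is as follows.

Section 1. We recall the surface $\x$ and prove (2).

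Section 2. We fix Koike's homology basis and the period matrices over $\B$.

Section 3 contains the two observations (Propositions \ref{key} and \ref{free}).

Section 4. We state the main theorem (Theorem \ref{main}) and deduce it.

\section{The configuration space}
Let $\x$ be the quotient by $\mathrm{PGL}_2(\C)$ of the set of
$\lambda\in(\PP^1)^5$ with no three coordinates equal. It is a smooth compact
surface. For a permutation $\pi=ijklm$ of $12345$, with sign $\sgn(\pi)$, put
\[
 J(\pi)=(\lambda_i-\lambda_j)(\lambda_j-\lambda_k)(\lambda_k-\lambda_l)
 (\lambda_l-\lambda_m)(\lambda_m-\lambda_i),
\]
where a difference is read as a determinant of homogeneous coordinates. We have
$J(jklmi)=J(ijklm)=-J(mlkji)$, so there are twelve such products up to sign.
Their ratios are functions on $\x$, and
\begin{equation}\label{cross}
 -\frac{J(ijlkm)}{J(ijklm)}=
 \frac{(\lambda_j-\lambda_l)(\lambda_m-\lambda_k)}
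      {(\lambda_j-\lambda_k)(\lambda_m-\lambda_l)} .
\end{equation}

\begin{lem}\label{embed}
The twelve products define an embedding $\x\to\PP^{11}$.
\end{lem}
\begin{proof}
Take a point of $\x$. Renumbering permutes the products up to sign, so we may
assume that no coincidence occurs except possibly $\lambda_1=\lambda_4$ and
$\lambda_2=\lambda_5$. The point then lies in $U=\{J(12345)J(12435)\ne0\}$. In
particular the map is defined everywhere. On $U$ the points
$\lambda_2,\lambda_3,\lambda_4$ are distinct. When they are fixed, $\lambda_1$
and $\lambda_5$ are coordinates on $U$. By \eqref{cross} these are fractional
linear functions of $J(51324)/J(51234)$ and $J(12435)/J(12345)$ respectively. So
the map is an injective immersion on $U$. As $U$ is the inverse image of an open
subset of $\PP^{11}$, the lemma follows.
\end{proof}

\section{The curves and their periods}
Fix real numbers $\lambda^0_1<\dots<\lambda^0_5$. We shall only use curves
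$C=C_\lambda$ with $\lambda\in\C^5$ close to $\lambda^0$. Put
$\rho(x,y)=(x,\z y)$ and $P_i=(\lambda_i,0)$, and let $\Delta$ be the polar
divisor of $x$. The divisors of $x-\lambda_i$, $y$ and $dx/y^4$ give
\begin{equation}\label{equiv}
 5P_i\sim P_1+\dots+P_5\sim\Delta,\qquad K_C\sim2\Delta .
\end{equation}
The forms $x^sdx/y^r$ with $2\le r\le4$ and $0\le s\le r-2$ are a basis of the
holomorphic $1$-forms. So $\rho$ has the eigenvalues $\z,\z^2,\z^3$ on this
space, with multiplicities $3,2,1$, and $1+\rho+\dots+\rho^4=0$ on
$\Lambda=H_1(C,\Z)$.

For $\lambda=\lambda^0$, choose a branch of $y$ on the closed upper half plane,
and let $u_i$ be the corresponding lift of $[\lambda_i,\lambda_{i+1}]$, from
$P_i$ to $P_{i+1}$. Carry these arcs to nearby $\lambda$ by continuity. With
$\delta_i=(1-\rho)u_i$ for $i=1,2,3$, the cycles of \cite[\S2]{K} are
\[
 \gamma_1=\delta_1,\qquad \gamma_2=\delta_3,\qquad
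 \gamma_3=\delta_1+(1+\rho)\delta_2+\rho\delta_3
\]
and, for $i=1,2$,
\begin{equation}\label{AB}
\begin{aligned}
 A_i&=\gamma_i,& A_{i+3}&=\rho^2\gamma_i,&
 B_i&=(\rho+\rho^3)\gamma_i,& B_{i+3}&=\rho^3\gamma_i,\\
 A_3&=\gamma_3,& A_6&=\rho^4\gamma_3,&
 B_3&=(\rho+\rho^2)\gamma_3,& B_6&=\rho\gamma_3 .
\end{aligned}
\end{equation}
We record intersection numbers in
$[\xi,\xi']=\sum_{r=0}^4(\xi\cdot\rho^r\xi')s^r\in\Z[s]/(s^5-1)$. The arcs
$u_{i+1},u_i,\rho u_{i+1},\rho u_i,\dots$ occur counterclockwise around
$P_{i+1}$. Hence
\[
 [\delta_i,\delta_i]=s-s^{-1},\quad [\delta_i,\delta_{i+1}]=1-s,\quad
 [\delta_{i+1},\delta_i]=s^{-1}-1,\quad [\delta_1,\delta_3]=0 .
\]
This gives $[\gamma_3,\delta_1]=[\gamma_3,\delta_3]=0$ and
$[\gamma_3,\delta_2]=1-s+s^2-s^{-1}$, and so
\begin{equation}\label{int}
 [\gamma_1,\gamma_1]=[\gamma_2,\gamma_2]=s-s^{-1},\quad
 [\gamma_3,\gamma_3]=s^2-s^{-2},\quad [\gamma_i,\gamma_j]=0\ \ (i\ne j).
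\end{equation}
Therefore \eqref{AB} is a symplectic basis with $A_j\cdot B_j=1$, and the
$\gamma_i$ are a basis of $\Lambda$ over $\Z[\rho]\cong\Z[\z]$.

Let $H=\mathrm{diag}(1,1,\frac{1-\sqrt5}{2})$ and
\begin{gather*}
 \B=\{\eta\in\PP^2:{}^t\bar\eta H\eta<0\},\qquad
 \eta(\lambda)=\Bigl[\int_{\gamma_1}\frac{dx}{y^2}:\int_{\gamma_2}\frac{dx}{y^2}:
 \int_{\gamma_3}\frac{dx}{y^2}\Bigr],\\
 \Gamma(1-\z)=\{g\in\mathrm{GL}_3(\Z[\z]):{}^t\bar gHg=H,\
 g\equiv I_3\bmod(1-\z)\}.
\end{gather*}

\begin{tm}[\cite{Te,DM,YY}]\label{unif}
The point $\eta(\lambda)$ lies in $\B$, and $\lambda\mapsto\eta(\lambda)$
continues to a biholomorphic map $\tilde\Phi:\x\to\B/\Gamma(1-\z)$.
\end{tm}

In particular the points $\eta(\lambda)$ with $\lambda$ near $\lambda^0$ fill an
open subset $V$ of $\B$. Let $\mathfrak S_6$ be the Siegel upper half space.

\begin{lem}\label{omega}
There is a unique holomorphic map $\Omega:\B\to\mathfrak S_6$ such that
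$\Omega(\eta(\lambda))$ is the normalized period matrix of $C_\lambda$ in the
basis \eqref{AB}. For any $\eta\in\B$, identify $\Lambda\otimes\R$ with $\C^6$ by
$\sum(p_jB_j+q_jA_j)\mapsto\Omega(\eta)p+q$. Then $\rho$ is $\C$-linear.
\end{lem}
\begin{proof}
On $\mathrm{Hom}(\Lambda,\C)$ consider the $\rho$-invariant Hermitian form
\[
 h(f,g)=\sqrt{-1}\sum_j\bigl(f(A_j)\overline{g(B_j)}-f(B_j)\overline{g(A_j)}\bigr).
\]
The eigenspaces $E_r=\{f:f\circ\rho=\z^rf\}$ are mutually orthogonal. In the
coordinates $f(\gamma_1),f(\gamma_2),f(\gamma_3)$ on $E_r$, \eqref{AB} shows that
$h$ has the matrix
\[
 2\,\mathrm{diag}(2s_r-s_{2r},\ 2s_r-s_{2r},\ s_r+2s_{2r}),\qquad
 s_r=\sin(2\pi r/5).
\]
This is positive definite for $r=1$, a positive multiple of $H$ for $r=2$, and a
negative multiple of $H$ for $r=3$. Regard $\eta\in\B$ as a line in $E_3$, and put
\[
 F_\eta=E_1\oplus\{f\in E_2:{}^tfH\eta=0\}\oplus\eta .
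\]
This six-dimensional space is positive definite for $h$ and orthogonal to its
complex conjugate. These are Riemann's bilinear relations, so $F_\eta$ is the row
space of a matrix $(I_6,\Omega(\eta))$ with $\Omega(\eta)\in\mathfrak S_6$. Since
$F_\eta$ varies holomorphically and is $\rho$-stable, $\Omega$ is holomorphic and
$\rho$ is $\C$-linear.

The periods of the holomorphic forms on $C_\lambda$ also form a space satisfying
Riemann's relations. It meets $E_1,E_2,E_3$ in dimensions $3,2,1$ and contains
$\eta(\lambda)$, so it is $F_{\eta(\lambda)}$. Uniqueness holds because $V$ is
open.
\end{proof}

By uniqueness this is the period matrix $\Omega(\eta)$ of \cite{K}. Its entries
will not be needed.

\section{Theta functions}
\subsection{Characteristics and fixed points}
Let $\eta\in\B$, $\Omega=\Omega(\eta)$ and $\A=\C^6/\Lambda$. Write
$\e(\xi)=\exp(2\pi\sqrt{-1}\,\xi)$. For $p,q\in\R^6$ the series
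\[
 \Theta_{p,q}(z)=\sum_{m\in\Z^6}
 \e\bigl(\tfrac12(m+p)\cdot\Omega(m+p)+(m+p)\cdot(z+q)\bigr)
\]
satisfies, for $m,m'\in\Z^6$ and $p',q'\in\R^6$,
\begin{gather}
 \Theta_{p+m,q+m'}(z)=\e(p\cdot m')\Theta_{p,q}(z),\qquad
 \Theta_{-p,-q}(z)=\Theta_{p,q}(-z),\label{th1}\\
 \Theta_{p,q}(z+\Omega p'+q')=
 \e\bigl(-\tfrac12p'\cdot\Omega p'-p'\cdot(z+q+q')\bigr)\Theta_{p+p',q+q'}(z).
 \label{th2}
\end{gather}
As in \cite{K}, for a triple $a=(a_1,a_2,a_3)$ of odd integers we write
\[
 \Theta_a=\Theta_{p,q}\quad\text{with}\quad
 p=\tfrac1{10}(a,a),\quad q=-\tfrac1{10}(2a,a).
\]
Let $W\subset\A$ be the divisor of $\Theta_{(5,5,5)}$, and let $G\subset\A$ be the
group of fixed points of $\rho$. For $n\in\Z^3$, passing from $a$ to $a+2n$ adds
to $\Omega p+q$ the vector
\[
 v_n=n_1w_1+n_2w_2+n_3w_3,\qquad w_i=\tfrac15(B_i+B_{i+3}-2A_i-A_{i+3}).
\]
From \eqref{AB} and $1+\rho+\dots+\rho^4=0$ we get
\begin{equation}\label{w}
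 (1-\rho)w_i=(\rho+\rho^3)\gamma_i\quad(i=1,2),\qquad (1-\rho)w_3=\rho\gamma_3 .
\end{equation}
Now $1-\rho$ maps $G$ isomorphically onto $\Lambda/(1-\rho)\Lambda$, which has the
basis $\gamma_1,\gamma_2,\gamma_3$ over $\Z/5\Z$. So $n\mapsto v_n$ induces an
isomorphism $(\Z/5\Z)^3\cong G$.

\begin{defin}\label{defT}
For $v=v_n\in G$ put
\[
 T_v(z)=(-\z)^{-n\cdot n}\,\Theta_{(5,5,5)+2n}(z)^5,\qquad t(v)=T_v(0).
\]
\end{defin}

By \eqref{th2} the divisor of $T_v$ is $5(W-v)$. Thus $t(v)=0$ if and only if
$v\in W$. The factor $(-\z)^{-n\cdot n}$ is chosen so that no root of unity
appears in (3) below.

\begin{lem}\label{T}
Let $u,v,v'\in G$.
\begin{enumerate}
\item $T_v$ does not depend on the choice of $n$.
\item $T_{-v}(z)=-T_v(-z)$.
\item $T_{v'}/T_v$ is a meromorphic function on $\A$, and
$(T_{v'}/T_v)(z+u)=(T_{v'+u}/T_{v+u})(z)$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{th1}, adding $10$ to $a_i$ multiplies $\Theta_a^5$ by $\e(-3a_i/2)=-1$.
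Adding $5$ to $n_i$ also changes the sign of $(-\z)^{-n\cdot n}$, which gives (1).
Assertion (2) follows from
$\Theta_{(5,5,5)-2n}(z)=\Theta_{2n-(5,5,5)}(-z)$ after three such changes of sign.

The quotient in (3) is $\Lambda$-periodic, because the two characteristics differ
by an element of $\frac15\Z^{12}$. By \eqref{th2} with $p'=\frac15(n',n')$, the
ratio $T_{v_n}(z+v_{n'})/T_{v_{n+n'}}(z)$ is a factor independent of $n$ times
$(-\z)^{2n\cdot n'}\z^{3n\cdot n'}=1$. This proves (3).
\end{proof}

\subsection{The theta constants of a curve}
In this subsection $\eta=\eta(\lambda)\in V$. Then $\A$ is the Jacobian of $C$, and
we write its points as divisors of degree $0$. Since $1-\rho$ is invertible on
$\C^6$, \eqref{w} says that $w_1,w_2,w_3$ are the integrals of the normalized
$1$-forms over the chains $(\rho+\rho^3)u_1$, $(\rho+\rho^3)u_3$ and
$\rho(u_1+(1+\rho)u_2+\rho u_3)$. Taking boundaries, we find
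\begin{equation}\label{vn}
 v_n=2n_1(P_2-P_1)+2n_2(P_4-P_3)+n_3(P_3+P_4-P_1-P_2).
\end{equation}
Because $2\Delta\sim K_C$, Riemann's theorem takes the following form.

\begin{tm}[Riemann; see {\cite[Ch.~II, \S3]{Mum}, \cite[Ch.~11]{BL}}]\label{riemann}
There is a half-integer characteristic $(p,q)$ for which the divisor of
$\Theta_{p,q}$ is
\[
 W'=\{Q_1+\dots+Q_5-\Delta\ :\ Q_1,\dots,Q_5\in C\}.
\]
If $D$ is effective of degree $6$ and the multivalued function
$P\mapsto\Theta_{p,q}(D-P-\Delta)$ on $C$ is not identically zero, then its divisor
is $D$.
\end{tm}

\begin{lem}\label{WW}
$W'=W$.
\end{lem}
\begin{proof}
For $\ell=\Omega m+m'\in\Lambda$, let $\mu(\ell)\in\Z/2\Z$ be the multiplicity of
$W'$ at $\ell/2$ minus its multiplicity at $0$. A theta function with half-integer
characteristic $(p,q)$ has the parity of $4p\cdot q$. So \eqref{th2} gives
$\mu(\ell)=2p\cdot m'+2q\cdot m+m\cdot m'$, whence
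\[
 \mu(A_j)=2p_j,\qquad\mu(B_j)=2q_j,\qquad
 \mu(\ell+\ell')=\mu(\ell)+\mu(\ell')+\ell\cdot\ell'.
\]
Also $\mu\circ\rho=\mu$, since $\rho W'=W'$. The five cycles $\rho^r\gamma_i$ have
sum $0$, and by \eqref{int} exactly five of their ten mutual intersection numbers
are odd. Hence $0=5\mu(\gamma_i)+5$, that is, $\mu(\gamma_i)=1$. By \eqref{AB} and
\eqref{int}, $\mu$ is $0$ on $B_1,B_2,B_3$ and $1$ on the other nine basis vectors.
So $(p,q)$ is the characteristic of $\Theta_{(5,5,5)}$ modulo $\Z^{12}$.
\end{proof}

\begin{lem}\label{nonzero}
Let $v=\sum\nu_iP_i$ with $\sum\nu_i=0$. Then $t(v)\ne0$ if and only if
$\nu_1,\dots,\nu_5$ are distinct modulo $5$.
\end{lem}
\begin{proof}
By Lemma \ref{WW}, $t(v)\ne0$ means that $H^0(C,\sum\nu_iP_i+\Delta)=0$. This space
is spanned by eigenfunctions $g(x)y^{-r}$ of $\rho$, with $g$ rational and
$0\le r\le4$. Such a function belongs to it exactly when the pole order of $g$ is
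at most $\lfloor(\nu_i-r)/5\rfloor$ at $\lambda_i$, at most $r+1$ at $\infty$, and
$g$ has no other pole. So the space is zero if and only if all the integers
\[
 b_r=r+1+\sum_i\Bigl\lfloor\frac{\nu_i-r}5\Bigr\rfloor
    =1-\sum_i\Bigl\{\frac{\nu_i-r}5\Bigr\}
\]
are negative; the braces denote the fractional part. As $b_0+\dots+b_4=-5$, this
happens if and only if the $b_r$ are all equal. Finally,
$b_{r+1}-b_r=1-\#\{i:\nu_i\equiv r\bmod5\}$.
\end{proof}

If $\nu_i,\nu_j,\nu_k,\nu_l,\nu_m\equiv0,1,2,3,4$, then by \eqref{equiv} the point
$v$ is
\[
 v(ijklm):=P_j+2P_k+3P_l-P_m-\Delta .
\]
Again by \eqref{equiv},
\begin{equation}\label{dihedral}
 v(jklmi)=v(ijklm)=-v(mlkji).
\end{equation}

\begin{prop}\label{key}
There is a number $\kappa=\kappa(\lambda)\ne0$ such that
\[
 t(v(\pi))=\kappa\,\sgn(\pi)\,J(\pi)\qquad\text{for every permutation }\pi .
\]
\end{prop}
\begin{proof}
Let $\pi=ijklm$ and $v=2P_k+3P_l-\Delta\in G$, so that $-v=3P_k+2P_l-\Delta$.
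Consider
\[
 f(P)=\frac{T_{-v}}{T_v}(P_j-P)\qquad(P\in C).
\]
We have $v+P_j-P_m=v(ijklm)$ and $-v+P_j-P_m=v(ijlkm)$. By Lemma \ref{nonzero},
neither the numerator nor the denominator vanishes at $P_m$. By Lemma \ref{T}(3),
$f$ is a meromorphic function on $C$ with
\[
 f(P_m)=\frac{t(v(ijlkm))}{t(v(ijklm))}.
\]
By Theorem \ref{riemann} and Lemma \ref{WW}, the numerator has the divisor
$5(P_j+3P_k+2P_l)$ and the denominator has the divisor $5(P_j+2P_k+3P_l)$. So $f$
is a constant multiple of $(x-\lambda_k)/(x-\lambda_l)$.

We find the constant at $P_j$. Write $T_v=\vartheta^5$ with $\vartheta$ holomorphic
on $\C^6$. Let $s$ be a local coordinate at $P_j$, and let $z(s)\in\C^6$ be the lift
of $P_j-P$ with $z(0)=0$. We have just seen that $\vartheta(z(s))$ has a simple zero
at $s=0$. By the chain rule, $\vartheta(-z(s))$ has the opposite derivative there.
Lemma \ref{T}(2) therefore gives
\[
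 f(P_j)=-\lim_{s\to0}\Bigl(\frac{\vartheta(-z(s))}{\vartheta(z(s))}\Bigr)^5=1,
 \qquad\text{so}\qquad
 f=\frac{(\lambda_j-\lambda_l)(x-\lambda_k)}{(\lambda_j-\lambda_k)(x-\lambda_l)} .
\]
By \eqref{cross}, $f(P_m)=-J(ijlkm)/J(ijklm)$. Hence $t(v(\pi))/(\sgn(\pi)J(\pi))$
is unchanged when the third and fourth letters of $\pi$ are exchanged. By
\eqref{dihedral} it is also unchanged by the cyclic shift of the letters, which is
even. These two operations generate the symmetric group.
\end{proof}

\subsection{Absence of common zeros}
We return to an arbitrary point of the ball. For the facts on line bundles used
here, see \cite[Ch.~2]{BL}.

\begin{prop}\label{free}
For every $\eta\in\B$ there is a point $v\in G$ with $t(v)\ne0$.
\end{prop}
\begin{proof}
For $u\in\A$ put $L_u=\mathcal O(W-u)$, $L=L_0$ and $N_u=L_u\otimes L^{-1}$. The
bundle $L$ gives the principal polarization defined by the intersection form. So
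$u\mapsto N_u$ is an isomorphism $\A\to\mathrm{Pic}^0(\A)$, and $H^0(L_u)$ is
spanned by one section, which vanishes at $0$ if and only if $u\in W$.

The adjoint $\bar\beta$ of $\beta\in\Z[\rho]$ for the intersection form is obtained
by replacing $\rho$ with $\rho^{-1}$. We have $\beta^*N_u=N_{\bar\beta u}$ and
$c_1(\beta^*L)(\ell,\ell')=c_1(L)(\bar\beta\beta\ell,\ell')$. Take $\alpha=1-\rho$
and $\varepsilon=\bar\varepsilon=\rho+\rho^{-1}$. Since
$\varepsilon^2+\varepsilon=1$, the map $\varepsilon$ is an automorphism of $\A$, and
\[
 \bar\alpha\alpha=2-\varepsilon=1+\bar\varepsilon\varepsilon .
\]
So $\alpha^*L$ and $L\otimes\varepsilon^*L$ have the same Chern class. Hence, for
some $u_0\in\A$ and all $u\in\A$,
\[
 \alpha^*L\cong N_{u_0}\otimes L\otimes\varepsilon^*L
 \cong L_{u_0-\varepsilon u}\otimes\varepsilon^*L_u .
\]
For general $u$, neither $u$ nor $u_0-\varepsilon u$ lies in $W$. Thus $\alpha^*L$
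has a section which does not vanish at $0$.

On the other hand, $\alpha$ is an isogeny, so $\alpha_*\mathcal O$ is the direct sum
of the bundles $N_v$ with $\alpha^*N_v$ trivial. This condition means
$\bar\alpha v=0$, that is, $v\in G$. By the projection formula,
\[
 H^0(\alpha^*L)=\bigoplus_{v\in G}\alpha^*H^0(L_v).
\]
So for some $v\in G$ the section of $L_v$ does not vanish at $0$. Then $v\notin W$.
\end{proof}

\section{Conclusion}
Write $\Theta_a(\eta)$ for the value of $\Theta_a$ at $z=0$ and
$\Omega=\Omega(\eta)$.

\begin{tm}[Koike's theorem, with corrected constants]\label{main}
The twelve theta constants below have no common zero on $\B$. The two columns define
holomorphic maps $\varTheta:\B/\Gamma(1-\z)\to\PP^{11}$ and $J:\x\to\PP^{11}$:
\[
\varTheta=\begin{bmatrix}
\Theta_{(1,1,1)}(\eta)^5\\ \Theta_{(1,1,9)}(\eta)^5\\ \Theta_{(1,9,1)}(\eta)^5\\
\Theta_{(9,1,1)}(\eta)^5\\ \Theta_{(1,3,5)}(\eta)^5\\ \Theta_{(1,7,5)}(\eta)^5\\
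\Theta_{(3,3,3)}(\eta)^5\\ \Theta_{(3,3,7)}(\eta)^5\\ \Theta_{(3,7,3)}(\eta)^5\\
\Theta_{(7,3,3)}(\eta)^5\\ \Theta_{(7,1,5)}(\eta)^5\\ \Theta_{(3,1,5)}(\eta)^5
\end{bmatrix},\qquad
J=\begin{bmatrix}
c_1J(13245)\\ c_2J(13524)\\ c_3J(15324)\\ c_4J(13254)\\ c_5J(15234)\\ c_6J(13425)\\
d_1J(12534)\\ d_2J(12345)\\ d_3J(13452)\\ d_4J(15342)\\ d_5J(12453)\\ d_6J(12354)
\end{bmatrix},
\]
where
\[
 (c_1,\dots,c_6)=(1,-1,1,1,-\z^3,-\z^3),\qquad
 (d_1,\dots,d_6)=(\z,\z,\z,-\z,-\z^3,-\z^3).
\]
They satisfy $\varTheta\circ\tilde\Phi=J$, and $\varTheta$ is an embedding.
\end{tm}
\begin{proof}
First let $\eta=\eta(\lambda)\in V$. For $a=(5,5,5)+2n$, formula \eqref{vn} gives
$v_n=\sum\nu_iP_i$ with
\[
 \nu\equiv(-a_1+2a_3,\ a_1+2a_3,\ -a_2-2a_3,\ a_2-2a_3,\ 0)\pmod5 .
\]
For our twelve triples these residues are distinct. So $v_n=v(\pi)$, where $\pi$
lists the positions of $0,1,2,3,4$ in $\nu$:
\[
\begin{array}{|c||c|c|c|c|}\hline
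a&\nu\bmod5&\pi&\sgn(\pi)J(\pi)&(-\z)^{n\cdot n}\\ \hline
(1,1,1)&(1,3,2,4,0)&51324&-J(13245)&\z^2\\
(1,1,9)&(2,4,1,3,0)&53142&+J(13524)&\z^2\\
(1,9,1)&(1,3,4,2,0)&51423&-J(15324)&\z^2\\
(9,1,1)&(3,1,2,4,0)&52314&-J(13254)&\z^2\\
(1,3,5)&(4,1,2,3,0)&52341&-J(15234)&-1\\
(1,7,5)&(4,1,3,2,0)&52431&-J(13425)&-1\\
(3,3,3)&(3,4,1,2,0)&53412&+J(12534)&-\z^3\\
(3,3,7)&(1,2,3,4,0)&51234&+J(12345)&-\z^3\\
(3,7,3)&(3,4,2,1,0)&54312&+J(13452)&-\z^3\\
(7,3,3)&(4,3,1,2,0)&53421&-J(15342)&-\z^3\\
(7,1,5)&(3,2,4,1,0)&54213&-J(12453)&-1\\
(3,1,5)&(2,3,4,1,0)&54123&-J(12354)&-1\\ \hline
\end{array}
\]
By Definition \ref{defT} and Proposition \ref{key}, $\Theta_a(\eta)^5$ is $\kappa$
times the product of the last two entries in its row. Thus the column $\varTheta$ is
$-\z^2\kappa$ times the column $J$.

Next let $\eta\in\B$ be arbitrary. If the residues $\nu_i$ attached to $n$ are not
distinct, the holomorphic function $\eta\mapsto t(v_n)$ vanishes on $V$ by Lemma
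\ref{nonzero}, and hence on $\B$. All twelve pentagons occur in the table, so by
\eqref{dihedral} every other $n$ is congruent modulo $5$, up to sign, to one in the
table. Since $t(-v)=-t(v)$, Proposition \ref{free} shows that the twelve theta
constants do not all vanish at $\eta$.

So the first column defines a holomorphic map $\B\to\PP^{11}$. On the open set $V$ it
agrees with the holomorphic map
\[
 \B\longrightarrow\B/\Gamma(1-\z)\xrightarrow{\ \tilde\Phi^{-1}\ }\x
 \xrightarrow{\ J\ }\PP^{11}.
\]
By the identity theorem the two maps agree on $\B$. Hence $\varTheta$ descends to the
quotient, where it equals $J\circ\tilde\Phi^{-1}$. This is an embedding by Lemma
\ref{embed} and Theorem \ref{unif}.
\end{proof}

\begin{rem}\label{correction}
The arXiv version of \cite{K} prints $c_5=c_6=\z^3$, $d_1=-\z$ and $d_5=d_6=-1$. Its
other seven constants agree with ours. We have not compared the journal version. Two
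checks, independent of Section 3, rule out the printed list and agree with Theorem
\ref{main}.

(1) The identity
\[
 \frac{\Theta_{(1,1,1)}^5\Theta_{(1,3,5)}^5}{\Theta_{(3,3,7)}^5\Theta_{(1,9,1)}^5}
 =-\z^2\,\frac{(\lambda_1-\lambda_3)(\lambda_5-\lambda_2)}
 {(\lambda_1-\lambda_2)(\lambda_5-\lambda_3)},
\]
obtained in \cite[\S5.3]{K}, forces $c_1c_5/(d_2c_3)=-\z^2$. The printed list gives
$+\z^2$.

(2) Exchanging $\gamma_1$ and $\gamma_2$ permutes the basis \eqref{AB}, so
$\Theta_{(1,3,5)}(\eta)=\Theta_{(3,1,5)}(\eta)$ when $\eta_1=\eta_2$. For
$\lambda=(-2,-1,1,2,\infty)$, the symmetry $x\mapsto-x$ gives $\eta_2=\z^2\eta_1$, and
$\mathrm{diag}(\z^2,1,1)\in\Gamma(1-\z)$ moves this point to the locus
$\eta_1=\eta_2$. Since $J(15234)=J(12354)\ne0$ for this $\lambda$, we must have
$c_5=d_6$.
\end{rem}

\end{document}
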